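\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\tor}{\mathfrak t}
\newcommand{\s}{\mathfrak s}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1.}\ }

\title{\bfseries A short proof of Popov's theorem\\
on the cone of Hilbert nullforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popov's algorithm finds the Hesselink strata of the null-cone of a
representation of a reductive group from the weights and the roots, by
placing signs on certain rooted trees. We give a short direct proof of
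the theorem on which it is based. The proof consists of a commutator
identity and the study of one minimum point of the norm of the moment
map. It uses neither the stratification theorem, nor optimal
one-parameter subgroups, nor the Hilbert--Mumford criterion. The
description of the strata and the formula for their dimensions then
follow by the same method.
\end{abstract}

\section*{1. Introduction}

Throughout, the ground field $k$ is algebraically closed and has
characteristic zero.

Let $G$ be a connected reductive group and $V\neq 0$ a
finite-dimensional algebraic $G$-module. (Passing to the identity
component changes none of the questions below.) The \emph{null-cone}
$\N_{G,V}$ is the set of common zeros of the homogeneous invariants of
positive degree, and its points are called \emph{nullforms}. Hesselink
\cite{H} divided it into finitely many smooth strata. They are indexed,
up to the Weyl group, by the \emph{stratifying} elements of a Cartan
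subalgebra. An element $l$ is stratifying if a certain smaller group
$G[l]$ has a nonconstant invariant on a certain subspace $V[l]$.

Popov \cite{P} showed that this condition can be decided from the weights
and the roots alone. He lists finitely many candidates $l$, builds a
rooted tree for each of them, and marks its vertices with signs. His main
theorem \cite[Theorem~2]{P} says that a candidate is stratifying exactly
when the root of its tree gets a plus. The algorithm is also presented in
\cite[Appendix~C]{DK} and \cite[7.4.3]{dG}, and is adapted to flag
varieties in \cite[Section~7]{ST}.

The proofs known to us start from the stratification theorem
\cite[Theorem~1]{P}, and that is where their difficulty lies. One needs
to know that the strata cover the null-cone, that their nonemptiness is
governed by the groups $G[l]$, and that each of them is an open part of a
homogeneous bundle. The algebraic proof of these facts goes through the
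Hilbert--Mumford criterion, the theory of optimal subgroups
\cite{Ke}, \cite{R}, and the results of Hesselink, Kirwan and Ness
\cite{H}, \cite{Ki}, \cite{N}; see \cite[Section~5]{PV}. The analytic
proofs study the norm square of the moment map on the whole space
\cite{Ki}, \cite{N}, \cite{HSS}, \cite{BL}.

In this paper we show that none of this theory is needed. Popov's
recursion rests on one criterion for the equality $\N_{G,V}=V$
(Theorem~\ref{crit}), and that criterion can be checked at a single
vector $v$, a minimum point of the norm of the moment map. The first
derivative at $v$ produces a stratifying element. A commutator identity
shows that a certain linear map attached to $v$ is injective, and moving
$v$ along one line shows that it is surjective. The resulting equality of
dimensions is the condition from which the trees are built. We pass to
the complex numbers, and otherwise use only the basic facts about
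reductive groups listed in Subsection~2.2.

The ingredients have a history. Lemma~\ref{kn} is the elementary part of
the Kempf--Ness theorem \cite{KN}. Critical points of the norm of the
moment map, and their relation to $G[l]$, come from Kirwan \cite{Ki} and
Ness \cite{N}. The closest work in method is that of Vergne and Walter
\cite[Section~3]{VW}, who build on Ressayre \cite{Re}. They obtain an
isomorphism of the same kind at the facets of a moment cone, from the
same commutator identity and a computation of the index of a Hessian.
Paradan \cite[Section~3.2]{Pa} obtains such an isomorphism for the
minimal stratum, but deduces it from the stratification theorem. The
statements of Theorems~\ref{crit} and~\ref{main}, and the induction
leading from the first to the second, are Popov's. Our contribution is
the direct proof of Theorem~\ref{crit}.

The whole proof of Popov's theorem is contained in Sections~2 and~3.
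Section~4 is a supplement. There we recover the stratification theorem
itself, so that the geometric meaning of the output of the algorithm does
not have to be quoted either. The last section contains two examples.

\section*{2. Stratifying elements}

\sub{2.1}
We follow the notation of \cite{P}. Let $T$ be a maximal torus of $G$,
let $W$ be the Weyl group, and let $\g$, $\tor$ be the Lie algebras of
$G$, $T$. Denote by $\tor(\Q)$ the set of elements of $\tor$ on which the
differentials of all characters of $T$ are rational. Fix an
$\Ad(G)$-invariant symmetric bilinear form $\langle\ ,\ \rangle$ on $\g$
that is rational and positive definite on $\tor(\Q)$, and put
$|l|^2=\langle l,l\rangle$. By means of this form, the roots and the set
$\Delta$ of weights of $V$ are regarded as subsets of $\tor(\Q)$.

Let $l\in\tor(\Q)$ be nonzero. We write $\{l=a\}$ for the hyperplane
$\langle l,\cdot\rangle=a$, and $V^a$, $\g^a$ for the eigenspaces of $l$
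with eigenvalue $a$. Sums of eigenspaces are denoted by $V^{<1}$,
$\g^{<0}$, etc. Then $\g^aV^b\subseteq V^{a+b}$. Put
\[
V[l]=V^1,\qquad V[l^+]=V^{\geqslant1},\qquad
\g[l]=\{X\in\g^0\mid\langle l,X\rangle=0\}.
\]
The algebra $\g[l]$ is the Lie algebra of a connected reductive subgroup
$G[l]$, which preserves $V[l]$ and has a maximal torus $T[l]\subset T$ of
codimension one. We equip $\g[l]$ with the restriction of
$\langle\ ,\ \rangle$. The roots of $G[l]$ are the roots of $G$ lying in
$\{l=0\}$. The weights of $V[l]$ are the orthogonal projections to
$\{l=0\}$ of the points of $\Delta\cap\{l=1\}$, with the same
multiplicities.

\medskip
\noindent{\bf Definition.} The element $l$ is \emph{stratifying} if
$\N_{G[l],V[l]}\neq V[l]$. It is \emph{tight} if
$\dim\g^{<0}=\dim V^{<1}$.

\medskip
Both properties are $W$-invariant. Tightness is checked by counting roots
and weights in two half-spaces.

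\sub{2.2}
The group, the torus, the module and the form are defined over an
algebraically closed subfield $k_0\subseteq k$ of finite transcendence
degree over $\Q$, and $k_0$ embeds in $\C$. Extension of scalars
preserves weights, roots and the dimensions of the spaces of invariants
of each degree. Hence in the proofs we may and do assume that $k=\C$.
Closures are taken in the classical topology. For constructible sets,
such as orbits, they agree with Zariski closures.

Choose a maximal compact subgroup $K\subset G$ such that $K\cap T$ is a
maximal torus of $K$, and a $K$-invariant Hermitian product $(\ ,\ )$ on
$V$, linear in the first argument. Put $\s=i\operatorname{Lie}(K)$, so
that $\g=\s\oplus i\s$, and put $(A+iB)^*=A-iB$ for $A,B\in\s$. Then
$X^*$ acts on $V$ as the adjoint of $X$. Let $\tor(\R)=\tor\cap\s$ be the
real span of $\tor(\Q)$. We use three standard facts; see \cite{OV},
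\cite{PV}.
\begin{itemize}
\item[(F1)] Every element of $\s$ is $K$-conjugate to an element of
$\tor(\R)$.
\item[(F2)] If $H\subseteq G$ is a connected reductive subgroup whose Lie
algebra $\mathfrak h$ is stable under $*$, then
$H=(H\cap K)\exp(\mathfrak h\cap\s)$. This applies to $G$ and to $G[l]$.
\item[(F3)] Two disjoint Zariski closed invariant subsets of a module
over a reductive group are separated by an invariant polynomial.
\end{itemize}
By (F1), the form $\langle\ ,\ \rangle$ is real and positive definite on
$\s$. Therefore $\langle X^*,X\rangle>0$ for all nonzero $X\in\g$. The
\emph{moment map} $m\colon V\setminus\{0\}\to\s$ is defined by
\[
\langle m(v),X\rangle=\frac{(Xv,v)}{(v,v)}\qquad(X\in\g).
\]
It is smooth, $K$-equivariant and unchanged by rescaling $v$.

\begin{lem}[Kempf--Ness]\label{kn}
Let $H$ be as in {\rm(F2)}, and let $U\subseteq V$ be an $H$-submodule. A
vector $x\in U$ lies outside $\N_{H,U}$ if and only if $\overline{Hx}$
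contains a vector $v\neq0$ with $(Xv,v)=0$ for all $X\in\mathfrak h$.
\end{lem}

\begin{proof}
If $x\notin\N_{H,U}$, then a shortest vector $v$ of $\overline{Hx}$ is
nonzero. Differentiating $\|e^{tX}v\|^2$ and $\|e^{itX}v\|^2$ at $t=0$
gives $(Xv,v)=0$.

Conversely, let $v$ be as stated. Write $h\in H$ as $\kappa e^X$ with
$\kappa\in K$ and $X\in\mathfrak h\cap\s$. Since $e^y\geqslant1+y$ for
real $y$,
\[
\|hv\|^2=(e^{2X}v,v)\geqslant\|v\|^2+2(Xv,v)=\|v\|^2.
\]
So $0\notin\overline{Hv}$. By (F3), some invariant vanishes at $0$ but
not at $v$, and hence not at $x$.
\end{proof}

\sub{2.3}
The eigenspace notation makes sense for any nonzero $l\in\tor(\R)$. We
call a unit vector $v$ \emph{$l$-critical} if
\[
lv=v\qquad\text{and}\qquad m(v)=l/|l|^2.
\]

\begin{lem}\label{inj}
Let $v$ be $l$-critical. Then
\begin{itemize}
\item[\rm(a)] $l/|l|^2\in\conv(\Delta\cap\{l=1\})$, and $l\in\tor(\Q)$;
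\item[\rm(b)] the map $\g^{<0}\to V^{<1}$, $X\mapsto Xv$, is injective.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $v=\sum v_\mu$ be the weight decomposition. Pairing $m(v)$ with
$\tor$ gives $l/|l|^2=\sum\|v_\mu\|^2\mu$, and only weights in $\{l=1\}$
occur. In particular, $l/|l|^2$ is the foot of the perpendicular from $0$
to the affine hull of these weights, so it is rational.

(b) The map sends $\g^{-a}$ to $V^{1-a}$, so it suffices to consider a
nonzero $X\in\g^{-a}$ with $a>0$. Then $[l,X^*]=aX^*$, and
\[
\|Xv\|^2-\|X^*v\|^2=([X^*,X]v,v)
=\frac{\langle l,[X^*,X]\rangle}{|l|^2}
=\frac{a\langle X^*,X\rangle}{|l|^2}>0.\qedhere
\]
\end{proof}

\begin{lem}\label{equiv}
Let $l\in\tor(\Q)$ be nonzero. A unit vector $v\in V[l]$ is $l$-critical
if and only if $(Xv,v)=0$ for all $X\in\g[l]$. Hence $l$ is stratifying
if and only if an $l$-critical vector exists.
\end{lem}

\begin{proof}
The linear forms $X\mapsto(Xv,v)$ and
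$X\mapsto\langle l,X\rangle/|l|^2$ both equal $1$ at $l$ and vanish on
$\g^a$ for $a\neq0$. The second vanishes on $\g[l]$. Since
$\g^0=\C l\oplus\g[l]$, they coincide exactly when the first also
vanishes on $\g[l]$. The last claim now follows from Lemma~\ref{kn}.
\end{proof}

\sub{2.4}
We come to the main step.

\begin{thm}\label{crit}
The equality $\N_{G,V}=V$ holds if and only if there is a tight
stratifying element.
\end{thm}

\begin{proof}
Let $l$ be tight and stratifying, and let $v$ be $l$-critical. By
Lemma~\ref{inj}(b) and tightness, $\g^{<0}v=V^{<1}$. Hence the action map
$G\times V[l^+]\to V$ has surjective differential at $(e,v)$, and
$G\cdot V[l^+]$ is Zariski dense in $V$. This set consists of nullforms,
since $e^{-tl}x\to0$ as $t\to+\infty$ for $x\in V[l^+]$. Thus
$\N_{G,V}=V$.

Conversely, suppose that $\N_{G,V}=V$. Let $v$ be a minimum point of
$|m|$ on the unit sphere, and put $\beta=m(v)$. By Lemma~\ref{kn},
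$\beta\neq0$, and by (F1) we may assume that $\beta\in\tor(\R)$. Put
$l=\beta/|\beta|^2$, so that $\beta=l/|l|^2$. By minimality,
\begin{equation}\label{first}
0=\frac{d}{dt}\Big|_{t=0}|m(e^{t\beta}v)|^2
=2\,\frac{d}{dt}\Big|_{t=0}
\frac{(\beta e^{2t\beta}v,v)}{(e^{2t\beta}v,v)}
=4\bigl(\|\beta v\|^2-(\beta v,v)^2\bigr).
\end{equation}
This is the case of equality in the Cauchy--Schwarz inequality, so $v$ is
an eigenvector of $\beta$. The eigenvalue is $(\beta v,v)=|\beta|^2$.
Hence $v$ is $l$-critical, and by Lemmas~\ref{inj}(a) and~\ref{equiv} the
element $l$ is rational and stratifying.

Suppose that $l$ is not tight. By Lemma~\ref{inj}(b), there is a unit
vector $u\in V^{<1}$ orthogonal to $\g^{<0}v$. As
$\g^{\geqslant0}v\subseteq V^{\geqslant1}$, the vector $u$ is orthogonal
to all of $\g v$, and in particular to $v=lv$. So $(Xv,u)=0$ and
$(Xu,v)=(u,X^*v)=0$ for all $X\in\g$. For $0\leqslant t\leqslant1$, the
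unit vector $v_t=\sqrt{1-t}\,v+\sqrt t\,u$ therefore satisfies
$m(v_t)=(1-t)\beta+t\,m(u)$. Since
$\langle\beta,m(u)\rangle=|\beta|^2(lu,u)$, we get
\begin{equation}\label{second}
|m(v_t)|^2=|\beta|^2-2t|\beta|^2\bigl(1-(lu,u)\bigr)
+t^2|m(u)-\beta|^2.
\end{equation}
But $(lu,u)<1$, so $|m(v_t)|<|\beta|$ for small $t>0$. This contradicts
the choice of $v$.
\end{proof}

\section*{3. Algorithm}

\sub{3.1}
Consider the nonzero $l\in\tor(\Q)$ such that
\begin{equation}\label{cand}
l/|l|^2\in\conv(\Delta\cap\{l=1\})\qquad\text{and}\qquad
\dim\g^{<0}\leqslant\dim V^{<1}.
\end{equation}
Such an $l$ is determined by the set $M=\Delta\cap\{l=1\}$, because
$l/|l|^2$ is the foot of the perpendicular from $0$ to the affine hull of
$M$. So there are finitely many of them. They are precisely the elements
$l_M$ attached in \cite[3.4]{P} to the sets $M$ with properties (i)--(iv)
listed there. Let $\mathfrak L_{G,T,V}$ be any set of representatives of
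their $W$-orbits, and let $\mathfrak M_{G,T,V}$ be the set of tight
elements of $\mathfrak L_{G,T,V}$.

\sub{3.2}
For $l\in\mathfrak L_{G,T,V}$ we have $V[l]\neq0$, and the rooted tree
$\Gamma_l$ is defined by recursion on $\dim T$. Its root is $l$. The
children of the root are the elements
$a\in\mathfrak M_{G[l],T[l],V[l]}$. The branch starting at $a$ is the
tree $\Gamma_a$ constructed for the triple $(G[l],T[l],V[l])$. A vertex
gets a minus if at least one of its children has a plus, and gets a plus
otherwise. By Subsection~2.1, the signed tree is computed from the roots
and the weights with their multiplicities.

\begin{thm}[Popov]\label{main}\
\begin{itemize}
\item[\rm(a)] Every stratifying element is $W$-conjugate to exactly one
element of $\mathfrak L_{G,T,V}$.
\item[\rm(b)] An element $l\in\mathfrak L_{G,T,V}$ is stratifying if and
only if the root of $\Gamma_l$ has a plus.
\end{itemize}
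\end{thm}

\begin{proof}
(a) A stratifying element satisfies \eqref{cand} by Lemmas~\ref{equiv}
and~\ref{inj}.

(b) We use induction on $\dim T$. If $\dim T=0$, there is nothing to
prove. By definition, $l$ fails to be stratifying exactly when
$\N_{G[l],V[l]}=V[l]$. By Theorem~\ref{crit} and (a), applied to
$(G[l],T[l],V[l])$, this happens exactly when some element of
$\mathfrak M_{G[l],T[l],V[l]}$ is stratifying for that triple. By the
induction hypothesis, this means that some child of the root has a plus,
that is, the root has a minus.
\end{proof}

\noindent{\bf Remark.} The proof of Lemma~\ref{inj}(b) shows that a
stratifying element satisfies $\dim\g^{-a}\leqslant\dim V^{1-a}$ for each
$a>0$ separately. A vertex that violates one of these inequalities for
its own triple has a minus. Its branch can therefore be omitted without
affecting the remaining signs.

\section*{4. Strata}

Nothing in this section is used above. The results are those of
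\cite{H}, \cite{Ki}, \cite{N}, in the form given in
\cite[Theorem~1]{P}. The estimate in Lemma~\ref{norm} is standard in the
approach of \cite{Ki} and \cite{N}, and slices at critical points are
also used in \cite{HSS}.

\sub{4.1}
Let $P[l]$ be the parabolic subgroup with Lie algebra $\g^{\geqslant0}$.
It preserves $V[l^+]$ and contains the centralizer of $l$. Since
$G=KP[l]$, the set $G\cdot V[l^+]=K\cdot V[l^+]$ is a closed cone. Recall
also that elements of $\tor$ conjugate under $G$ are conjugate under $W$.

\begin{lem}\label{norm}
Let $v$ be $l$-critical, and let $v\in\kappa V[n^+]$, where $\kappa\in K$
and $0\neq n\in\tor(\Q)$. Then $|n|\geqslant|l|$, with equality only if
$\Ad(\kappa)n=l$.
\end{lem}

\begin{proof}
We have $\langle l,\Ad(\kappa)n\rangle/|l|^2
=(n\kappa^{-1}v,\kappa^{-1}v)\geqslant1$. Apply the Cauchy--Schwarz
inequality.
\end{proof}

This gives the property of the trees noted after Theorem~2 in \cite{P}.

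\begin{cor}
Any two tight stratifying elements are $W$-conjugate. Hence every vertex
of $\Gamma_l$ has at most one child with a plus.
\end{cor}

\begin{proof}
If $n$ is tight and stratifying, then $K\cdot V[n^+]$ is Zariski closed
and, by the proof of Theorem~\ref{crit}, Zariski dense. So it equals $V$.
Given two such elements, apply Lemma~\ref{norm} in both orders.
\end{proof}

\sub{4.2}
For a nonzero nullform $x$, consider all elements $\Ad(g)n$ with
$g\in G$, $0\neq n\in\tor(\Q)$ and $x\in gV[n^+]$. Let $\Lambda(x)$ be
the set of those for which $|n|$ is least. The nonzero Hesselink
\emph{strata} are the classes of the following equivalence relation:
$x\sim y$ if $\Lambda(gx)=\Lambda(y)$ for some $g\in G$.

For $x\in V[l^+]$, let $x'$ be its component in $V[l]$. Put
\[
V[l^+]^0=\{x\in V[l^+]\mid x'\notin\N_{G[l],V[l]}\},\qquad
\HH[l]=G\cdot V[l^+]^0.
\]
The set $V[l^+]^0$ is an open $P[l]$-stable cone in $V[l^+]$, and is
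nonempty exactly when $l$ is stratifying. Clearly $\HH[l]$ depends only
on the orbit $Wl$.

\begin{thm}\label{strata}
Let $l$ run over the stratifying elements of $\mathfrak L_{G,T,V}$.
\begin{itemize}
\item[\rm(a)] The set $\N_{G,V}\setminus\{0\}$ is the disjoint union of
the sets $\HH[l]$.
\item[\rm(b)] The morphism $\pi\colon G\times^{P[l]}V[l^+]\to V$,
$[g,x]\mapsto gx$, maps $G\times^{P[l]}V[l^+]^0$ isomorphically onto
$\HH[l]$, and $\HH[l]$ is open in its closure $G\cdot V[l^+]$.
\item[\rm(c)] If $x\in V[l^+]^0$, then $\Lambda(x)=\Ad(P[l])\,l$.
Consequently, the sets $\HH[l]$ are the nonzero strata.
\end{itemize}
\end{thm}

\begin{proof}
For given $l$ and $n$, the assertions proved in the three steps below
concern constructible sets and morphisms defined over $k_0$. So we may
again take $k=\C$. For $x\neq0$, let $C(x)$ be the closure of
$\C^\times Gx$.

\emph{Step 1. If $x\in V[l^+]^0$ lies in $G\cdot V[n^+]$, then
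$|n|\geqslant|l|$, with equality only if $n\in Wl$.} The cone $C(x)$
contains $x'=\lim_{t\to+\infty}e^{t(1-l)}x$. By Lemmas~\ref{kn}
and~\ref{equiv}, it contains an $l$-critical vector. Since
$C(x)\subseteq K\cdot V[n^+]$, Lemma~\ref{norm} applies.

\emph{Step 2. Claim {\rm(b)} holds, and the fibres of $\pi$ over $\HH[l]$
are single points.} The morphism $\pi$ is proper, as its source is closed
in $G/P[l]\times V$. Let $\Omega\subseteq V$ be the set of points whose
scheme-theoretic fibre is empty or is one reduced point. A proper
morphism is finite over a neighbourhood of any point with finite fibre.
So, by Nakayama's lemma, $\Omega$ is open and $\pi$ is a closed embedding
over $\Omega$.

Every $l$-critical vector $v$ lies in $\Omega$. Indeed, its fibre is the
single point $[e,v]$ by Lemma~\ref{norm} with $n=l$, and $d\pi$ is
injective at this point by Lemma~\ref{inj}(b). Hence $\Omega$ meets
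$C(x)$ for every $x\in V[l^+]^0$, by Step~1. As $\Omega$ is open and
stable under $G$ and $\C^\times$, it contains $x$. Thus
$G\times^{P[l]}V[l^+]^0$ is a nonempty open subset of the irreducible
variety $\pi^{-1}(\Omega)$, and the claim follows.

\emph{Step 3. Every nullform $x\neq0$ lies in $\HH[l]$ for some
stratifying $l$.} Choose a unit vector $v\in C(x)$ with $\beta=m(v)$ of
least norm. Since $v$ is a nullform, $\beta\neq0$. We may assume that
$\beta\in\tor(\R)$, and we put $l=\beta/|\beta|^2$. The curve used in
\eqref{first} lies in $C(x)$, so $v$ is $l$-critical. In particular, $l$
is stratifying and $v\in V[l^+]^0$.

Let $N=(\g v)^\perp$. This space is $l$-stable, because $\g v$ is. The
map $G\times N\to V$, $(g,y)\mapsto g(v+y)$, is a submersion at $(e,0)$.
Hence there are vectors $y_j\to0$ in $N$ with $v+y_j\in\C^\times Gx$. If
$y_j\in V[l^+]$ for some large $j$, then $v+y_j\in V[l^+]^0$, and
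$x\in\HH[l]$ as required.

Suppose instead that $y_j\notin V[l^+]$ for all large $j$, and fix
$\varepsilon>0$. The operators $e^{t(1-l)}$, $t\geqslant0$, preserve
$C(x)$ and $N$ and fix $v$. They do not increase norms in
$V^{\geqslant1}$, and they send each nonzero vector of $V^{<1}$ to
infinity as $t\to+\infty$. For large $j$, choose $t_j\geqslant0$ so that
the component of $e^{t_j(1-l)}y_j$ in $V^{<1}$ has norm $\varepsilon$.
The component in $V^{\geqslant1}$ tends to zero. The limit of a
subsequence gives $v+\varepsilon u\in C(x)$ for a unit vector
$u\in N\cap V^{<1}$. Now use \eqref{second} with
$t=\varepsilon^2/(1+\varepsilon^2)$. On the unit sphere of $V^{<1}$, the
function $1-(lu,u)$ has a positive lower bound and $m$ is bounded. So
$|m(v+\varepsilon u)|<|\beta|$ if $\varepsilon$ was chosen small enough.
This is a contradiction.

Steps~1 and~3 and Theorem~\ref{main}(a) give (a). For $x\in V[l^+]^0$,
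Step~1 gives $\Lambda(x)=\{\Ad(g)l\mid x\in gV[l^+]\}$, and by Step~2
these $g$ are exactly the elements of $P[l]$. Since
$\Lambda(gx)=\Ad(g)\Lambda(x)$, two nonzero nullforms are equivalent
exactly when they lie in the same $\HH[l]$. This proves (c).
\end{proof}

\begin{cor}
We have $\dim\HH[l]=\dim\g^{<0}+\dim V[l^+]$. If $G$ acts nontrivially,
then $\dim\N_{G,V}$ is the maximum of these numbers over the
$l\in\mathfrak L_{G,T,V}$ whose tree has a plus at the root. The
irreducible components of this dimension are the varieties
$G\cdot V[l^+]$ for which the maximum is attained, each occurring once.
\end{cor}

\section*{5. Examples}

Both examples are known. They show how the statements of Section~2 are
used.

\begin{example}[ranks one and two]
Let $G=\operatorname{SL}_2$, so that $\dim\g^{<0}=1$ for every $l$. If
$l$ is tight and $V[l]\neq0$, then $V^{\leqslant0}$ has dimension at most
one. The weights are symmetric about $0$, so $V=k^2$. By
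Theorem~\ref{crit}, every other nonzero $\operatorname{SL}_2$-module has
a nonconstant invariant, while $k^2$ clearly has none. Now let $G$ have
rank two, and let $l\in\mathfrak L_{G,T,V}$ be orthogonal to a root. Then
$G[l]$ is locally isomorphic to $\operatorname{SL}_2$. So $l$ fails to be
stratifying exactly when the line $\{l=1\}$ carries just two weights,
both of multiplicity one. This is the rule of \cite[Example~2]{P}.
\end{example}

\begin{example}[the adjoint module]
Let $k=\C$ and $V=\g$, with $(X,Y)=\langle X,Y^*\rangle$. Then
$m(v)=[v,v^*]$ for a unit vector $v$. If $v$ is $l$-critical and
$E=\sqrt2\,|l|\,v$, then $[2l,E]=2E$ and $[E,E^*]=2l$. Thus $(E,2l,E^*)$
is an $\mathfrak{sl}_2$-triple. By Lemma~\ref{equiv}, twice any
stratifying element is the Dynkin characteristic of a nilpotent element.
\end{example}

\end{document}
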